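\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mod}{{\rm Mod}}
\newcommand{\PMod}{{\rm PMod}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\sym}{{\rm Sym}}
\newcommand{\prob}{{\rm Prob}}
\newcommand{\lqn}{{\rm LQN}}
\newcommand{\act}{\curvearrowright}

\begin{document}

\title[Amalgamated free products of mapping class groups]{A short proof of orbit equivalence rigidity for amalgamated free products of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kida's orbit equivalence rigidity theorem for amalgamated free products of mapping class groups, and remove its hypothesis on the left-quasi-normalizer. We also recover his theorem on coupling rigidity with respect to the automorphism group of the Bass-Serre tree.
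\end{abstract}

\maketitle

\section{Introduction}

An orbit equivalence between two measure-preserving actions remembers only the partition into orbits. For some groups, this partition nevertheless determines both the group and the action. Kida established such rigidity for mapping class groups \cite{kida-oer}, \cite{kida-mer}, for certain amalgamated free products of higher rank lattices \cite{kida-ama}, and then for amalgamated free products of mapping class groups \cite{kida-ex}. The aim of this paper is to simplify the proof of the last result.

We first fix terminology. Discrete groups are countable. As in \cite{kida-ex}, an action is called {\it f.f.m.p.}\ if it is an essentially free action on a standard Borel space preserving a finite positive measure. A measure-preserving action is {\it aperiodic} if its restrictions to finite index subgroups are all ergodic. Two ergodic f.f.m.p.\ actions are {\it orbit equivalent (OE)} if some measure-class-preserving isomorphism between the spaces carries orbits onto orbits. The symbol $S$ always stands for a compact, connected and orientable surface with genus $g$ and $p$ boundary components, and $\Mod^*(S)$ for its extended mapping class group. Isotopies need not fix the boundary pointwise.

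\begin{thm}\label{thm-oer}
Let $\Delta$ be a finite index subgroup of $\Mod^*(S)$, let $A$ be a subgroup of $\Delta$, and put $\Gamma=\Delta\ast_A\Delta$. Assume one of the following:
\begin{enumerate}
\item[(a)] $3g+p\geq 5$, $(g,p)\neq(1,2),(2,0)$, and $A\cap\gamma A\gamma^{-1}$ is finite for all $\gamma\in\Delta\setminus A$.
\item[(b)] $3g+p\geq 7$, $(g,p)\neq(2,1)$, and $A\cap\gamma A\gamma^{-1}$ is amenable for all $\gamma\in\Delta\setminus A$.
\end{enumerate}
Let $\Gamma\act(X,\mu)$ be an f.f.m.p.\ action whose restriction to $A$ is aperiodic. Then every ergodic f.f.m.p.\ action $\Lambda\act(Y,\nu)$ of a discrete group that is OE to $\Gamma\act(X,\mu)$ is conjugate to it.
\end{thm}

This contains Theorem 1.1 of \cite{kida-ex}. In case (b), that theorem further requires $A$ to coincide with its left-quasi-normalizer
\[\lqn_\Delta(A)=\{\,\gamma\in\Delta\mid [A:A\cap\gamma A\gamma^{-1}]<\infty\,\}.\]
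Without this requirement, case (b) applies to every infinite amenable subgroup $A$, for example to the cyclic group generated by a power of a Dehn twist.

The proof in \cite{kida-ex}, which is the only earlier proof we know, has two parts. The first shows that each factor of $\Gamma$ fixes a measurable field of vertices of the Bass-Serre tree $T$ over any self-coupling. It adapts a method of Adams \cite{adams}, and involves a compactification of $T$, amenability of the boundary action, normal subgroupoids and, in case (b), measurable fields of fixed subtrees. Later work on measure equivalence and Bass-Serre trees, such as \cite{eh}, also uses groupoids and boundaries. The second part is imported from \cite{kida-ama}. It produces an action of $\Lambda$ on $T$, decomposes $\Lambda$ as an amalgamated free product, and compares the two decompositions.

Our proof of Theorem \ref{thm-oer} needs none of these constructions. In the first part, one $\ell^1$-estimate shows that every subgroup with non-amenable centralizer fixes a field of vertices (Proposition \ref{prop-gap}), and this serves cases (a) and (b) alike. In the second part, we let $\Lambda$ act only on the {\it set} of vertices, and finish by comparing measures of fundamental domains. Adjacency is never recovered, which is why the left-quasi-normalizer disappears. Apart from standard facts on Dehn twists and curves, the one result we quote is the coupling rigidity of $\Delta$ itself (Theorem \ref{thm-kida}). It is quoted in \cite{kida-ex} as well, and an input of this kind is needed already when $A=\Delta$.

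Several of the ideas are borrowed. Proposition \ref{prop-gap} is an instance of Popa's spectral gap principle \cite{popa}, which Chifan-Houdayer \cite{ch} applied to amalgams over amenable algebras and Chifan-Sinclair \cite{cs} to arrays. Segments of length two in a tree are used by Monod-Shalom \cite{ms}. The passage from an invariant vector to an invariant field of vertices is in the spirit of Adams-Spatzier \cite{as}. Choosing an invariant field by maximality is due to Adams \cite{adams}, and transporting it along commuting groups of Dehn twists is the strategy of \cite{kida-ex}. The use of self-couplings is Furman's \cite{furman}, and the use of aperiodicity to match the two factors comes from \cite{kida-ama}.

Section \ref{sec-coup} recalls couplings. Section \ref{sec-tree} contains the fixed point argument, and Section \ref{sec-mcg} applies it to mapping class groups. Theorem \ref{thm-oer} is proved in Section \ref{sec-rigid}. Section \ref{sec-class} is a supplement, not needed for Theorem \ref{thm-oer}, in which we deduce the general coupling rigidity theorem of \cite{kida-ex}.

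\section{Couplings}\label{sec-coup}

All maps and subsets below are Borel, and null sets are ignored. The next remark will be applied several times.

\begin{lem}\label{lem-count}
Let a discrete group $H$ act on a finite measure space preserving the measure, and let $\varphi$ be an equivariant map from this space into a countable $H$-set. Then almost every value of $\varphi$ has finite orbit. If the action is aperiodic, then $\varphi$ is constant.
\end{lem}

\begin{proof}
The fibers over the points of an orbit are disjoint and have equal measure. A non-null fiber is therefore invariant under a finite index subgroup.
\end{proof}

A {\it coupling} of discrete groups $\Gamma$ and $\Lambda$ is a non-zero standard $\sigma$-finite measure space $(\Sigma,m)$ with commuting measure-preserving actions of $\Gamma$ on the left and $\Lambda$ on the right, each of which is free and has a fundamental domain of finite measure. It is a {\it self-coupling} if $\Lambda=\Gamma$.

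\begin{defn}[\cite{kida-ama}]
Let $G$ be a standard Borel group with a homomorphism $\Gamma\to G$, which we omit from the notation. The group $\Gamma$ is {\it coupling rigid} with respect to $G$ if
\begin{itemize}
\item every self-coupling $\Omega$ of $\Gamma$ admits a map $\Phi\colon\Omega\to G$ with $\Phi(\gamma\omega\gamma')=\gamma\Phi(\omega)\gamma'$ for $\gamma,\gamma'\in\Gamma$; and
\item no probability measure on $G$ other than $\delta_e$ is invariant under conjugation by $\Gamma$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Corollary 5.9]{kida-mer}}]\label{thm-kida}
If $3g+p\geq5$ and $(g,p)\neq(1,2),(2,0)$, then every finite index subgroup of $\Mod^*(S)$ is coupling rigid with respect to its inclusion into $\Mod^*(S)$.
\end{thm}

The following is Furman's representation theorem \cite{furman}, as formulated in \cite[Theorem 3.5]{kida-ama}. We recall the argument.

\begin{lem}\label{lem-furman}
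Let $\Gamma$ be coupling rigid with respect to $G$, and let $\Sigma$ be a coupling of $\Gamma$ and $\Lambda$. Then there are a homomorphism $\rho\colon\Lambda\to G$ and a map $\Psi\colon\Sigma\to G$ with $\Psi(\gamma x\lambda)=\gamma\Psi(x)\rho(\lambda)$ for $\gamma\in\Gamma$ and $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
The quotient of $\Sigma^2$ by the diagonal action of $\Lambda$ is a self-coupling of $\Gamma$. Hence there is $\Phi\colon\Sigma^2\to G$ with $\Phi(\gamma x\lambda,\gamma'y\lambda)=\gamma\Phi(x,y)\gamma'^{-1}$. The map $\Phi(x,y)\Phi(y,z)\Phi(x,z)^{-1}$ descends to the finite measure space $(\Sigma\times(\Gamma\backslash\Sigma)^2)/\Lambda$. Its distribution is invariant under conjugation by $\Gamma$, so it equals $e$. For a generic $z$, the map $\Psi(x)=\Phi(x,z)$ is thus $\Gamma$-equivariant and satisfies $\Psi(x)\Psi(y)^{-1}=\Phi(x,y)$. Invariance of $\Phi$ under $\Lambda$ gives $\Psi(x)^{-1}\Psi(x\lambda)=\Psi(y)^{-1}\Psi(y\lambda)$. This element is therefore a constant $\rho(\lambda)$, and $\rho$ is a homomorphism.
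\end{proof}

\section{Fixed sections of Bass-Serre trees}\label{sec-tree}

Let $\Gamma=\Gamma_1\ast_A\Gamma_2$ be an amalgamated free product of discrete groups. Its Bass-Serre tree $T$ has vertex set $V=\Gamma/\Gamma_1\sqcup\Gamma/\Gamma_2$ and edge set $\Gamma/A$. We write $d$ for the path metric and $v_i$ for the vertex $e\Gamma_i$. The vertices in $\Gamma v_i$ are said to be of {\it type} $i$.

In this section, the word {\it small} has one of two fixed meanings: finite in case (a), and amenable in case (b). A group that is not small is {\it large}. We assume that $A\cap\gamma A\gamma^{-1}$ is small for all $\gamma\in(\Gamma_1\cup\Gamma_2)\setminus A$. Let $P$ be the set of oriented geodesic segments of length two in $T$. The assumption says that the stabilizer $\Gamma_s$ of each $s\in P$ is small.

Fix a self-coupling $\Omega$ of $\Gamma$, and put $B=\Omega/\Gamma$. Its measure $\beta$ is preserved by the left action of $\Gamma$, and we normalize it to be a probability measure. A {\it section} with values in a $\Gamma$-space $E$ is a map $f\colon\Omega\to E$ with $f(\omega\gamma)=\gamma^{-1}f(\omega)$. It can be prescribed freely on a fundamental domain for the right action. The group $\Gamma$ acts on sections by
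\[(\gamma f)(\omega)=f(\gamma^{-1}\omega).\]
Unless $E$ is specified, we take $E=V$. For two sections $f$ and $f'$, the distance $d(f,f')$ and the type of $f$ are functions on $B$. We call a subgroup of $\Gamma$ {\it elliptic} (for $\Omega$) if it fixes a section.

\subsection{Segments of length two}

Let $W$ be the quotient of $\Omega\times P$ by the action $(\omega,s)\gamma=(\omega\gamma,\gamma^{-1}s)$, where $P$ has the counting measure. The left action of $\Gamma$ on $\Omega$ induces a measure-preserving action on $W$, and $L^1(W)$ is the space of $\ell^1(P)$-valued sections whose norm is integrable over $B$.

\begin{lem}\label{lem-small}
Let $H$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item[(i)] If there are non-negative unit vectors $\xi_n\in L^1(W)$ with $\|h\xi_n-\xi_n\|_1\to0$ for each $h\in H$, then $H$ is amenable.
\item[(ii)] If $H$ fixes a non-negative unit vector in $L^1(W)$, then $H$ is small.
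\end{enumerate}
\end{lem}

\begin{proof}
We have $W=\bigsqcup_s\Omega/\Gamma_s$, where $s$ runs through representatives of the orbits in $P$. For each such $s$, choose a lift $w\mapsto\tilde w$ from $\Omega/\Gamma_s$ to $\Omega$ and a left F\o lner sequence $(F_j)$ in $\Gamma_s$, with $F_j=\Gamma_s$ in case (a). A fundamental domain for the left action gives a map $\pi\colon\Omega\to\Gamma$ with $\pi(\gamma\omega)=\gamma\pi(\omega)$. For $w\in\Omega/\Gamma_s$, put
\[\kappa_j(w)=\frac1{|F_j|}\sum_{b\in F_j}\delta_{\pi(\tilde wb)}\in\prob(\Gamma).\]
For $\gamma\in\Gamma$, the lift of $\gamma w$ is $\gamma\tilde wb_0$ for some $b_0\in\Gamma_s$. Hence
\begin{equation}\label{eq-kappa}
\|\kappa_j(\gamma w)-\gamma\kappa_j(w)\|_1\leq|b_0F_j\triangle F_j|/|F_j|\to0\quad(j\to\infty).
\end{equation}
For a non-negative unit vector $\xi\in L^1(W)$, put $q_j=\int_W\xi(w)\kappa_j(w)\,dw\in\prob(\Gamma)$. Dominated convergence gives
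\[\limsup_j\|hq_j-q_j\|_1\leq\|h\xi-\xi\|_1\quad(h\in H).\]
Since $H$ acts freely on $\Gamma$, Reiter's criterion yields (i), and hence (ii) in case (b). In case (a), $\kappa_j$ is equivariant. If $H$ fixes $\xi$, it then fixes $q_j$ and is thus finite.
\end{proof}

For $u,v\in V$, let $P(u,v)\subset P$ consist of the length two subsegments of the oriented geodesic from $u$ to $v$. It has $\max\{d(u,v)-1,0\}$ elements. For a positive integer $R$, put
\[\xi_R(u,v)=\frac{\chi_{P(u,v)}}{R+|P(u,v)|}\in\ell^1(P).\]
The map $\xi_R$ is $\Gamma$-equivariant. The norm of $\xi_R(u,v)$ is at most $1$, and is at least $1/2$ if $d(u,v)>R$. Moving $u$ or $v$ to a neighbor adds or deletes at most one element of $P(u,v)$, and so changes $\xi_R(u,v)$ by at most $2/R$ in norm. It follows that
\begin{equation}\label{eq-lip}
\|\xi_R(u,v)-\xi_R(u',v')\|_1\leq2\min\Bigl\{1,\frac{d(u,u')}R\Bigr\}+2\min\Bigl\{1,\frac{d(v,v')}R\Bigr\}.
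\end{equation}
Any two sections $f$, $f'$ give a non-negative vector $\xi_R(f,f')\in L^1(W)$.

\subsection{Elliptic subgroups}

\begin{prop}\label{prop-gap}
Every subgroup $K$ of $\Gamma$ with non-amenable centralizer is elliptic.
\end{prop}

\begin{proof}
Let $H$ be the centralizer, and take any section $f$. We first show that
\begin{equation}\label{eq-bdd}
\lim_{R\to\infty}\,\sup_{k\in K}\beta(\{d(f,kf)>R\})=0.
\end{equation}
For $h\in H$ and $k\in K$, we have $h\xi_R(f,kf)=\xi_R(hf,khf)$, and the function $d(kf,khf)$ has the same distribution as $d(f,hf)$. By (\ref{eq-lip}),
\[\|h\xi_R(f,kf)-\xi_R(f,kf)\|_1\leq4\int_B\min\Bigl\{1,\frac{d(f,hf)}R\Bigr\}\,d\beta.\]
The right side is independent of $k$ and tends to $0$ as $R\to\infty$. If (\ref{eq-bdd}) failed, we could choose $k_R\in K$ with $\|\xi_R(f,k_Rf)\|_1$ bounded away from $0$. After normalization, these vectors would make $H$ amenable by Lemma \ref{lem-small} (i). This proves (\ref{eq-bdd}).

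The kernel $2^{-d(u,v)}$ on $V$ is positive definite (cf.\ \cite{haagerup}): it is the probability that $u$ and $v$ remain in one component when the edges of $T$ are deleted independently with probability $1/2$. We thus have an orthogonal representation of $\Gamma$ on a real Hilbert space $\mathcal H$ and an equivariant family $(e_v)_{v\in V}$ with dense span and $\langle e_u,e_v\rangle=2^{-d(u,v)}$. In the Hilbert space of square-integrable $\mathcal H$-valued sections, let $\eta$ be the element of least norm in the closed convex hull of $\{\,e_{kf}\mid k\in K\,\}$. It is fixed by $K$.

Given a non-null set $D\subset B$, use (\ref{eq-bdd}) to choose $R$ with $\beta(\{d(f,kf)>R\})\leq\beta(D)/2$ for all $k\in K$. Then
\[\int_D\langle e_{kf},e_f\rangle\,d\beta\geq2^{-R-1}\beta(D)\quad(k\in K),\]
and this inequality persists when $e_{kf}$ is replaced by $\eta$. Hence $\eta$ is non-zero almost everywhere.

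It remains to compose $\eta$ with an equivariant map $\mathcal H\setminus\{0\}\to V$. For $\zeta\neq0$, the function $v\mapsto|\langle\zeta,e_v\rangle|$ is bounded and non-zero. It tends to $0$ as $d(v_1,v)\to\infty$, as one sees by approximating $\zeta$ with finite linear combinations of the $e_u$. The set on which it exceeds half of its supremum is therefore non-empty and bounded. The circumcenter of this set is a vertex or the midpoint of an edge. Assign to $\zeta$ that vertex, or the endpoint of type 1 of that edge. This map is Borel and equivariant.
\end{proof}

\begin{lem}\label{lem-can}
To each large elliptic subgroup $K$ of $\Gamma$, one can assign a $K$-fixed section $f_K$ so that
\begin{enumerate}
\item[(i)] $\gamma f_K=f_{\gamma K\gamma^{-1}}$ for all $\gamma\in\Gamma$; and
\item[(ii)] $f_K=f_{K'}$ whenever two large elliptic subgroups $K$ and $K'$ centralize each other.
\end{enumerate}
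\end{lem}

\begin{proof}
For a $K$-fixed section $f$, let $B_f\subset B$ be the $K$-invariant set on which $f$ is of type 1. If $f'$ is also $K$-fixed, then so is $\xi_1(f,f')$. This vector vanishes by Lemma \ref{lem-small} (ii), that is, $d(f,f')\leq1$. Since adjacent vertices have different types, $f$ is determined by $B_f$.

Fixed sections can be patched along a countable $K$-invariant partition of $B$. The family of the sets $B_f$ is thus closed under countable unions, and has a largest member. Let $f_K$ be the corresponding section. Assertion (i) follows from this characterization. In (ii), both $f_K$ and $f_{K'}$ are fixed by both groups, by (i). Maximality gives $B_{f_K}=B_{f_{K'}}$, and so $f_K=f_{K'}$.
\end{proof}

\section{Mapping class groups}\label{sec-mcg}

A {\it curve} is an isotopy class of essential simple closed curves in $S$. A {\it crossing pair} is a set of two curves with non-zero geometric intersection number. We use the following standard facts (see Chapters 3 and 4 of \cite{fm}, and \cite{hamidi}). The Dehn twist $t_a$ about a curve $a$ has infinite order, and twists about disjoint curves commute. The twists about a crossing pair generate a group containing a non-abelian free group. If $3g+p\geq5$, then each curve is disjoint from some crossing pair, and the graph of curves, with edges given by disjointness, is connected.

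In case (b), this graph is replaced by the graph $\mathcal P$ whose vertices are the crossing pairs, two pairs being adjacent if each curve of one is disjoint from each curve of the other. Let $\PMod(S)$ be the finite index normal subgroup of $\Mod^*(S)$ preserving the orientation and each boundary component. The next lemma is checked on generators, as in \cite{putman}. It takes the place of the explicit sequences of pairs in Section 5 of \cite{kida-ex}.

\begin{lem}\label{lem-pairs}
If $3g+p\geq7$ and $(g,p)\neq(2,1)$, then $\mathcal P$ has a $\PMod(S)$-invariant connected component containing an edge.
\end{lem}

\begin{proof}
We refer to boundary components of $S$ as holes. We take the usual finite family $F$ of curves whose half twists generate the orientation-preserving mapping class group if $g=0$ \cite[Theorem 4.5]{birman}, and whose Dehn twists generate $\PMod(S)$ if $g\geq1$ \cite[Corollary 2.11]{lp}. We recall its shape in each case, and show that its crossing pairs lie in one component of $\mathcal P$.

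If $g=0$, then $F$ is a chain $a_1,\ldots,a_{p-1}$, where $a_i$ surrounds the $i$-th and $(i+1)$-st holes. The crossing pairs are $\{a_i,a_{i+1}\}$. Two consecutive pairs lie in a disk with four holes. The complementary disk has $p-4\geq3$ holes, and so contains a common neighbor of the two pairs.

If $g=1$, then $F$ consists of disjoint curves $a_1,\ldots,a_p$ cutting $S$ into annuli with one hole each, numbered cyclically, and a curve $b$ meeting each $a_i$ once. The complement of $a_i\cup a_{i+1}\cup b$ contains a disk with $p-1\geq3$ holes. Hence $\{a_i,b\}$ and $\{a_{i+1},b\}$ have a common neighbor.

If $g\geq2$, then any two curves of $F$ meet at most once, and their intersection graph is a tree. Two adjacent edges of this tree involve three curves, whose regular neighborhood is a torus with two boundary components. If its complement is disconnected, then the two components have total genus $g-1\geq1$. If the complement is connected, then it has genus $g-2$ and $p+2$ boundary components, where $g\geq3$ or $p\geq2$. In both cases the complement contains a crossing pair, which is a common neighbor of the two given pairs.

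Thus one component $\mathcal C$ contains all crossing pairs in $F$, and it has an edge. Each $a\in F$ belongs to such a pair, and the twist or half twist about $a$ fixes every neighbor of that pair. All the generators therefore preserve $\mathcal C$.
\end{proof}

\begin{prop}\label{prop-mcg}
For the group $\Gamma$ in Theorem \ref{thm-oer}, both factors are elliptic for every self-coupling of $\Gamma$.
\end{prop}

\begin{proof}
Let $\Delta$ denote either factor. For a set $\sigma$ of curves, put $K_\sigma=\Delta\cap\langle\,t_a\mid a\in\sigma\,\rangle$. Note that $\gamma K_\sigma\gamma^{-1}=K_{\gamma\sigma}$ for $\gamma\in\Delta$. Let $\mathcal C$ be the graph of curves in case (a), its vertices regarded as one-element sets, and the component in Lemma \ref{lem-pairs} in case (b).

For each vertex $\sigma$ of $\mathcal C$, the group $K_\sigma$ is large. Its centralizer is non-amenable because $\sigma$ is disjoint from a crossing pair. By Proposition \ref{prop-gap}, $K_\sigma$ is elliptic. Since $\mathcal C$ is connected, Lemma \ref{lem-can} (ii) shows that $f_{K_\sigma}$ does not depend on $\sigma$. By Lemma \ref{lem-can} (i), this section is fixed by $N=\Delta\cap\PMod(S)$. Thus $N$ is large, elliptic and normal in $\Delta$, and $\Delta$ fixes $f_N$.
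\end{proof}

\section{Coupling rigidity and orbit equivalence}\label{sec-rigid}

Let $\sym(V)$ be the Polish group of all permutations of the countable set $V$.

\begin{prop}\label{prop-sym}
Let $\Gamma=\Gamma_1\ast_A\Gamma_2$. Suppose that, for $i=1,2$, the index $[\Gamma_i:A]$ is infinite and $\Gamma_i$ is elliptic for every self-coupling of $\Gamma$. Then $\Gamma$ is coupling rigid with respect to $\sym(V)$.
\end{prop}

\begin{proof}
The stabilizer $\Gamma_v$ of a vertex $v$ acts transitively on its infinitely many neighbors. Hence $\{v\}$ is the only finite $\Gamma_v$-orbit in $V$. If a probability measure on $\sym(V)$ is invariant under conjugation by $\Gamma$, then its image under evaluation at $v$ is $\Gamma_v$-invariant, and so equals $\delta_v$. The measure is thus $\delta_e$.

Let $\Omega$ be a self-coupling, and let $f_i$ be a section fixed by $\Gamma_i$. Define maps $\Theta(\omega)\colon V\to V$ by
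\[\Theta(\omega)(\gamma v_i)=(\gamma f_i)(\omega)\quad(\gamma\in\Gamma,\ i=1,2).\]
They satisfy $\Theta(\gamma\omega\gamma')=\gamma'^{-1}\Theta(\omega)\gamma^{-1}$. Exchanging the roles of the two actions on $\Omega$, we likewise obtain maps $\Phi(\omega)\colon V\to V$ with $\Phi(\gamma\omega\gamma')=\gamma\Phi(\omega)\gamma'$. For $v\in V$, the map $\omega\mapsto\Phi(\omega)\Theta(\omega)v$ descends to a $\Gamma_v$-equivariant map on $\Omega/\Gamma$. By Lemma \ref{lem-count}, its value is $v$. Hence $\Phi(\omega)\Theta(\omega)$ is the identity, and by symmetry so is $\Theta(\omega)\Phi(\omega)$. Thus $\Phi$ takes values in $\sym(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-oer}]
Normalize $\mu$ and $\nu$ to be probability measures. By ergodicity, the OE carries $\mu$ to $\nu$, and we use it to identify the two spaces. Let $\Sigma$ be the common orbit equivalence relation with its natural measure $m$ and the actions $\gamma(x,y)\lambda=(\gamma x,\lambda^{-1}y)$. This is a coupling with $\Sigma/\Lambda=X$ and $\Gamma\backslash\Sigma=Y$, both of measure one. We write $\Gamma_1$ and $\Gamma_2$ for the two factors of $\Gamma$. They contain $A$, and so act aperiodically on $X$.

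\begin{claim}
For $i=1,2$, there are a common fundamental domain $Z_i\subset\Sigma$ for $\Gamma$ and $\Lambda$ and a homomorphism $\theta_i\colon\Gamma_i\to\Lambda$ with $\gamma Z_i=Z_i\theta_i(\gamma)$ for all $\gamma\in\Gamma_i$.
\end{claim}

\begin{proof}
We first find a subgroup $\Lambda_i<\Lambda$ and a non-null set $\Sigma_i\subset\Sigma$, invariant under $\Gamma_i$ and $\Lambda_i$, such that
\begin{equation}\label{eq-disj}
\gamma\Sigma_i\cap\Sigma_i=\emptyset=\Sigma_i\lambda\cap\Sigma_i\quad(\gamma\in\Gamma\setminus\Gamma_i,\ \lambda\in\Lambda\setminus\Lambda_i).
\end{equation}
If $A=\Delta$, take $\Sigma_i=\Sigma$ and $\Lambda_i=\Lambda$. Otherwise $A$ has infinite index in $\Delta$, since $\Delta$ has no amenable subgroup of finite index. Propositions \ref{prop-mcg} and \ref{prop-sym} and Lemma \ref{lem-furman} then give $\rho\colon\Lambda\to\sym(V)$ and an equivariant map $\Psi\colon\Sigma\to\sym(V)$. Choose $u\in V$ for which
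\[\Sigma_i=\{\,z\in\Sigma\mid\Psi(z)u=v_i\,\}\]
is non-null, and let $\Lambda_i$ be the stabilizer of $u$ in $\Lambda$. These have the required properties because each $\Psi(z)$ is a bijection.

By (\ref{eq-disj}), $\Gamma_i\backslash\Sigma_i$ embeds in $Y$ and $\Sigma_i/\Lambda_i$ embeds in $X$. Thus $\Sigma_i$ is a coupling of $\Gamma_i$ and $\Lambda_i$, and $\Sigma_i/\Lambda_i=X$ by ergodicity of $\Gamma_i$. Put $G=\Mod^*(S)$. Theorem \ref{thm-kida} and Lemma \ref{lem-furman} give $\rho_i\colon\Lambda_i\to G$ and an equivariant map $\Psi_i\colon\Sigma_i\to G$. The induced $\Gamma_i$-equivariant map $X\to G/\rho_i(\Lambda_i)$ is constant by Lemma \ref{lem-count}. Let $c\rho_i(\Lambda_i)$ be its value, and put $Z_i=\Psi_i^{-1}(c)$.

We have $Z_i\Lambda_i=\Sigma_i$, so the $\Lambda$-translates of $Z_i$ cover $\Sigma$, and $m(Z_i)\geq1$. The $\Gamma$-translates of $Z_i$ are pairwise disjoint, by (\ref{eq-disj}) and because $\Gamma_i$ acts freely on $G$. Hence $m(Z_i)\leq1$. Equality in both bounds means that $Z_i$ is a fundamental domain for both groups. Finally, each $\gamma\in\Gamma_i$ fixes the coset $c\rho_i(\Lambda_i)$. Writing $\gamma c=c\rho_i(\lambda)$, we get $\gamma Z_i=Z_i\lambda$. This equation determines $\lambda=\theta_i(\gamma)$ uniquely, and $\theta_i$ is a homomorphism.
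\end{proof}

For $x\in X=\Sigma/\Lambda$, let $z_i(x)$ be its representative in $Z_i$. Then $z_i(\gamma x)=\gamma z_i(x)\theta_i(\gamma)^{-1}$ for $\gamma\in\Gamma_i$. The map $\psi\colon X\to\Lambda$ defined by $z_2(x)=z_1(x)\psi(x)$ therefore satisfies
\[\psi(ax)=\theta_1(a)\psi(x)\theta_2(a)^{-1}\quad(a\in A).\]
As $A$ acts aperiodically, $\psi$ is constant by Lemma \ref{lem-count}. Hence $Z_2$ is a $\Lambda$-translate of $Z_1$, and the partition $\{Z_1\lambda\}_{\lambda\in\Lambda}$ of $\Sigma$ is preserved by both $\Gamma_1$ and $\Gamma_2$. It is then preserved by $\Gamma$, and the equation $\gamma Z_1=Z_1\theta(\gamma)$ defines a homomorphism $\theta\colon\Gamma\to\Lambda$. This is bijective because $Z_1$ is also a fundamental domain for $\Gamma$. Since $z_1(\gamma x)=\gamma z_1(x)\theta(\gamma)^{-1}$ for all $\gamma\in\Gamma$, the measure space isomorphism $x\mapsto\Gamma z_1(x)$ from $X$ onto $Y$ conjugates the two actions through $\theta$.
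\end{proof}

The cocycle of the OE is the one attached to the diagonal of $\Sigma$, viewed as a fundamental domain for $\Lambda$, while $\theta$ is the one attached to $Z_1$. The proof thus also shows that the cocycle of the OE is cohomologous to the isomorphism $\theta$.

\section{Classes $\mathscr F$ and $\mathscr A$}\label{sec-class}

In \cite{kida-ex}, orbit equivalence rigidity is derived from a coupling rigidity theorem for two abstract classes of groups. We have bypassed that theorem, and now show that it also follows from the above. Boundaries and groupoids enter here because they occur in the definition of the classes.

For a countable tree $T$, let $\aut^*(T)$ be its automorphism group, and $\partial_2T$ the space of subsets of $\partial T$ with one or two elements. Consider a probability-measure-preserving action $H\act B$ of a discrete group and a cocycle $\alpha\colon H\times B\to\aut^*(T)$ whose values have no inversion, where $\partial T\neq\emptyset$. An infinite group $H$ belongs to {\it Class $\mathscr F$} (resp.\ {\it Class $\mathscr A$}) if every such cocycle with the following two properties admits a map $f\colon B\to V(T)$ with $f(h\cdot x)=\alpha(h,x)f(x)$:
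\begin{enumerate}
\item[(I)] For any three distinct vertices, the subgroupoid of $H\ltimes B$ on which $\alpha$ fixes each of them has finite fibers (resp.\ is amenable).
\item[(II)] For any map $\phi\colon B\to\partial_2T$, the subgroupoid on which $\phi(h\cdot x)=\alpha(h,x)\phi(x)$ is amenable.
\end{enumerate}

\begin{thm}[{\cite[Theorem 6.3]{kida-ex}}]
Let $\Gamma=\Gamma_1\ast_A\Gamma_2$, where $A$ is an infinite proper subgroup of both factors, and let $T$ be the Bass-Serre tree. Assume one of the following:
\begin{enumerate}
\item[(a)] For $i=1,2$, $\Gamma_i\in\mathscr F$, and $A\cap\gamma A\gamma^{-1}$ is finite for all $\gamma\in\Gamma_i\setminus A$.
\item[(b)] For $i=1,2$, $\Gamma_i\in\mathscr A$, $\lqn_{\Gamma_i}(A)=A$, and $A\cap\gamma A\gamma^{-1}$ is amenable for all $\gamma\in\Gamma_i\setminus A$.
\end{enumerate}
Then $\Gamma$ is coupling rigid with respect to $\aut^*(T)$.
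\end{thm}

\begin{proof}
Let $\Omega$ be a self-coupling. Identify $B=\Omega/\Gamma$ with a fundamental domain, and define $\alpha\colon\Gamma\times B\to\Gamma$ by $\gamma x=(\gamma\cdot x)\alpha(\gamma,x)$. Then $W=B\times P$ with the action $\gamma(x,s)=(\gamma\cdot x,\alpha(\gamma,x)s)$. To see that $\Gamma_i$ is elliptic, it suffices to verify (I) and (II) for the restriction of $\alpha$ to $\Gamma_i$.

Let $\mathcal G$ be one of the subgroupoids in question. There are maps $\tau_n\colon B\to\prob(P)$ with $\|\tau_n(\gamma\cdot x)-\alpha(\gamma,x)\tau_n(x)\|_1\to0$ on $\mathcal G$. For (I), take the Dirac measure at a segment $s_0\in P$ lying between two of the three vertices. For (II), take the uniform measure on the first $n$ segments of the ray from $v_1$ to $z$, and average over $z\in\phi(x)$. This works because two rays to the same end merge. By (\ref{eq-kappa}), if $j_n$ grows fast enough, the measures
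\[q_n(x)=\sum_{s\in P}\tau_n(x)(s)\,\kappa_{j_n}(x,s)\in\prob(\Gamma)\]
satisfy $\|q_n(\gamma\cdot x)-\gamma q_n(x)\|_1\to0$ almost everywhere on $\mathcal G$. Regard $q_n(x)$ as a measure on the arrows of $\Gamma\ltimes B$ with range $x$. Push it forward by the left $\mathcal G$-equivariant map $y\mapsto y\bar y^{-1}\in\mathcal G$, where $\bar y$ is a Borel choice of representative of the coset $\mathcal Gy$. This gives Reiter's condition for $\mathcal G$, which is therefore amenable \cite[Section 3.2]{ar}. For (I) in case (a), note that $(\gamma,x)\in\mathcal G$ implies $\gamma x\in B\Gamma_{s_0}$. The set $B\Gamma_{s_0}$ has finite measure, and so meets almost every left orbit in a finite set. Hence $\mathcal G$ has finite fibers.

In both cases $\lqn_{\Gamma_i}(A)=A\neq\Gamma_i$. It follows that $[\Gamma_i:A]=\infty$ and that $v_1$, $v_2$ are the only vertices with finite $A$-orbit. Proposition \ref{prop-sym} applies, and we keep the notation of its proof. As $\Theta(\omega)$ is injective, $f_1(\omega)\neq f_2(\omega)$. Let $f(\omega)$ be the neighbor of $f_1(\omega)$ in the direction of $f_2(\omega)$. Then $f$ is an $A$-fixed section, and $\omega\mapsto\Phi(\omega)f(\omega)$ descends to an $A$-equivariant map $B\to V$. By Lemma \ref{lem-count} its values lie in $\{v_1,v_2\}$, which forces $f=f_2$. By equivariance, $\Theta(\omega)$ sends every edge to an edge. By symmetry so does its inverse $\Phi(\omega)$, and thus $\Phi$ takes values in the subgroup $\aut^*(T)$ of $\sym(V)$.
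\end{proof}

\end{document}
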